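\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gd}{\operatorname{grad}_\Sigma}
\newcommand{\dv}{\operatorname{div}_\Sigma}

\begin{document}

\title[The primitive equations as a semilinear heat equation]{The primitive equations on curved surfaces\\ as a semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hieber, Shao, Simonett and Wilke that the primitive equations over a closed surface have a unique global smooth solution for arbitrarily large initial data in the critical Besov spaces $B^{2/q}_{qp}$. Solving for the pressure turns the system into a semilinear heat equation without constraint. A contraction argument in complex time and an elliptic bootstrap give a smooth local solution, and an $H^1$-estimate makes it global. The proof uses neither the hydrostatic Stokes operator, nor an $H^\infty$-calculus, nor maximal $L_p$-regularity.
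\end{abstract}

\maketitle

\section{Introduction}

The depth of the ocean is tiny compared with its horizontal extent. On large scales its vertical momentum balance is therefore almost hydrostatic, and imposing this balance exactly in the Navier--Stokes equations produces the \emph{primitive equations}. On the same scales the curvature of the planet matters, so the natural domain is a layer over a closed surface.

Let $(\Sigma,g)$ be a smooth, closed, connected Riemannian surface, for instance a hypersurface in $\mathbb R^3$, and let $h>0$. We give $\sN=\Sigma\times[-h,0]$ the product metric, put $\Sigma_b=\Sigma\times\{-h\}$ and $\Sigma_u=\Sigma\times\{0\}$, and consider
\begin{equation}\label{PE}
\left\{\begin{aligned}
\partial_t v+\nabla_v v+w\,\partial_r v-(\Delta_\sN+{\rm Ric})v+\gd\pi_s&=0 &&\text{in }\sN,\\
\dv\bar v&=0&&\text{in }\Sigma,\\
w=w(v)&:=\textstyle\int_r^0\dv v(\cdot,\xi)\,d\xi&&\text{in }\sN,\\
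\partial_r v=0,\quad w&=0&&\text{on }\Sigma_u,\\
v=0,\quad w&=0&&\text{on }\Sigma_b,\\
v(0)&=v_0&&\text{in }\sN.
\end{aligned}\right.
\end{equation}
The horizontal velocity $v(t,x,r)$ lies in $T_x\Sigma$, its vertical mean is $\bar v=\frac1h\int_{-h}^0v\,dr$, and the surface pressure $\pi_s$ does not depend on $r$. We write $\nabla$ and $\Delta_\Sigma$ for the Levi-Civita connection and the connection Laplacian of $\Sigma$, and $\Delta_\sN=\Delta_\Sigma+\partial_r^2$. The tensor ${\rm Ric}$ acts as multiplication by the Gaussian curvature $\kappa$.

For $p,q\in(1,\infty)$, $q'=q/(q-1)$ and $0<T\le\infty$ we set
\begin{align*}
X=X_{qp}&:=\{v\in B^{2/q}_{qp}(\sN;T\Sigma): v=0\text{ on }\Sigma_b\},\\
D_q&:=\{v\in H^2_q(\sN;T\Sigma): v=0\text{ on }\Sigma_b,\ \partial_rv=0\text{ on }\Sigma_u\},\\
\bS(T)&:=C([0,T);X)\cap H^1_{q',{\rm loc}}((0,T);L_q)\cap L_{q',{\rm loc}}((0,T);D_q).
\end{align*}
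A \emph{strong solution} on $[0,T)$ is a pair $(v,\gd\pi_s)$ with $v\in\bS(T)$ such that, for almost every $t$, $\pi_s(t)\in H^1_q(\Sigma)$ and \eqref{PE} holds. Every solution that is smooth for $t>0$ and tends to $v_0$ in $B^{2/q}_{qp}$ as $t\to0$ is a strong solution. Our aim is a simple proof of the following result of Hieber, Shao, Simonett and Wilke \cite[Theorem 1.1]{HSSW26}.

\begin{theorem}[Global smooth solutions]\label{thm:main}
Let $p,q\in(1,\infty)$, and let $v_0\in B^{2/q}_{qp}(\sN;T\Sigma)$ satisfy $\dv\bar v_0=0$ and $v_0=0$ on $\Sigma_b$. Then \eqref{PE} has a strong solution on $[0,\infty)$ with
$$
v\in C^\infty((0,\infty)\times\sN;T\Sigma),\qquad \gd\pi_s\in C^\infty((0,\infty)\times\Sigma;T\Sigma).
$$
Every strong solution on an interval $[0,T)$ with initial value $v_0$ is a restriction of this one.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:reduction}, Proposition~\ref{prop:unique} and Theorem~\ref{thm:global}.
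\end{proof}

The choice $p=q=2$ gives the following special case.

\begin{corollary}
The conclusion holds for all $v_0\in H^1_2(\sN;T\Sigma)$ with $\dv\bar v_0=0$ and $v_0=0$ on $\Sigma_b$.
\end{corollary}

\begin{remark}\label{rem:class}
In \cite{HSSW26} it is assumed that $\mu:=1/p+1/q\le1$, that is, $p\ge q'$. Solutions are constructed there, and shown to be unique, in the class $\bE_{1,\mu}$ given by
\begin{equation}\label{weighted}
t^{1-\mu}\partial_tv\in L_p((0,T);L_q),\qquad t^{1-\mu}v\in L_p((0,T);D_q).
\end{equation}
This class is contained in $\bS(T)$ by the trace theorem (A5) of the appendix. Thus Theorem~\ref{thm:main} includes their uniqueness statement. Remark~\ref{rem:weighted} shows that our solution also satisfies \eqref{weighted}.
\end{remark}

The mathematical theory of the primitive equations begins with Lions, Temam and Wang \cite{LTW92}. Over flat domains, global solvability for large data was proved by Cao and Titi \cite{CaTi07} and Kobelkov \cite{Kob07}, and for a no-slip bottom by Kukavica and Ziane \cite{KuZi07}. Hieber and Kashiwabara \cite{HiKa16} developed an $L_q$-theory, which Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK17,GGHHK20} extended to critical Besov spaces. Drutsa \cite{Dru11} treated generalized solutions with $H^2_2$-data on manifolds.

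The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{HSSW26}. It establishes a bounded $H^\infty$-calculus and higher elliptic regularity for the hydrostatic Stokes operator. It then uses time-weighted maximal regularity, a mixed derivative embedding and the implicit function theorem, and it ends with an $H^2_2$-bound obtained in eight steps. We replace these ingredients as follows.
\begin{itemize}
\item[(i)] We insert the formula for the pressure and drop the constraint $\dv\bar v=0$, which then propagates by itself. The only linear theory needed is the classical one for the Laplacian.
\item[(ii)] One elementary inequality, Lemma~\ref{lem:key}, controls the nonlinearity, the bottom stress, the gain of integrability in the bootstrap, and the pressure term in the a priori estimate.
\item[(iii)] One contraction, performed in a complex sector, gives both existence and smoothness in time.
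\item[(iv)] The a priori estimates stop at $H^1_2$, and $v$ is not split into $\bar v$ and $v-\bar v$. To continue the solution it suffices that $v(t)$ converges in $H^1_2$ at the final time.
\end{itemize}

Our contribution is this arrangement; the individual devices have known sources. That the linear part of the pressure is a lower order perturbation of the Laplacian was observed in \cite{GGHHK17}, and on surfaces in \cite{HSSW26}. Lemma~\ref{lem:key} is Gagliardo and Nirenberg's device of applying the $W^1_1$-embedding to a power, and anisotropic product estimates like those of Lemma~\ref{lem:F} appear in \cite{GMR01,HiKa16}. The contraction is that of Fujita and Kato \cite{FuKa64}, which was applied to the primitive equations in \cite{HiKa16}. Complex time is a classical tool for the Navier--Stokes equations \cite{Mas67,Gig83}, elliptic bootstraps are also used in \cite{GGHHK20,HSSW26}, and the uniqueness argument follows an idea of Brezis \cite{Bre94}.

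The coupling of a Lebesgue norm of $v$ with the $L_2$-norm of $\partial_rv$ goes back to \cite{KuZi07}. Our version is closest to that of Kashiwabara \cite[Section 3.1]{Kas26}, who couples the same two norms as we do in a flat periodic box, and takes existence and smoothness from \cite{GGHHK20}. He splits the pressure in two, and treats the parts by a Calder\'on--Zygmund estimate and a fractional Sobolev embedding. We estimate it in one piece in $L_2(\Sigma)$, as Li and Titi \cite[Section 3]{LiTi19} do in the absence of a bottom. Our last estimate also follows \cite{KuZi07,LiTi19}.

Section~\ref{S:pressure} contains the reduction to a heat equation, and Section~\ref{S:estimates} the estimates for its terms. We solve it locally in Section~\ref{S:local} and globally in Section~\ref{S:global}. The classical results (A1)--(A6) that we quote are stated in Appendix~\ref{S:appendix}. No result on the primitive or Stokes equations is used.

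\medskip\noindent
\textbf{Notation:} The norms of $L_q=L_q(\sN)$ and $H^k_q(\sN)$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, and $(\cdot,\cdot)$ is the inner product of $L_2$. Volume elements are omitted. We abbreviate $\Delta=\Delta_\sN$, $v_r=\partial_rv$ and
$$
B(u,v):=\nabla_uv+w(u)\,v_r .
$$
The connection of $\sN$ acts on horizontal fields by $\nabla^\sN v=(\nabla v,v_r)$, and $\partial_r$ commutes with $\nabla$. The Laplace--Beltrami operator of $\Sigma$ is $\Delta_B$. Constants $C$ depend only on $\Sigma$, $h$ and the exponents involved.

\section{The surface pressure}\label{S:pressure}

Let $Q=\gd\Delta_B^{-1}\dv$ be the projection onto gradient fields on $\Sigma$, see (A3). We define
\begin{equation}\label{def:F}
G(v):=Q\Big(2\kappa\bar v-\frac1h\,v_r|_{\Sigma_b}-\overline{B(v,v)}\Big),\qquad
F(v):=\kappa v-B(v,v)-G(v),
\end{equation}
and consider the semilinear heat equation
\begin{equation}\label{heat}
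\partial_tv-\Delta v=F(v),\qquad v(0)=v_0 .
\end{equation}
Its boundary conditions are those built into $D_q$. Nothing is required of $\dv\bar v$.

\begin{lemma}\label{lem:reduction}
Let $v\in\bS(T)$ and $\dv\bar v_0=0$. Then $(v,\gd\pi_s)$ is a strong solution of \eqref{PE} if and only if $v$ solves \eqref{heat} and $\gd\pi_s=G(v)$.
\end{lemma}

\begin{proof}
In either case the first equation of \eqref{PE} holds. Since $v_r=0$ on $\Sigma_u$, its vertical mean reads
$$
\partial_t\bar v-(\Delta_\Sigma-\kappa)\bar v=2\kappa\bar v-\frac1h\,v_r|_{\Sigma_b}-\overline{B(v,v)}-\gd\pi_s .
$$
By the Weitzenb\"ock formula, $\kappa-\Delta_\Sigma$ is the Hodge Laplacian, so that $\dv(\Delta_\Sigma-\kappa)=\Delta_B\dv$. As $\dv Q=\dv$, we obtain, in the sense of distributions on $\Sigma$,
$$
(\partial_t-\Delta_B)\dv\bar v=\dv\big(G(v)-\gd\pi_s\big).
$$
If $\dv\bar v=0$, then $G(v)-\gd\pi_s$ is the gradient of a harmonic function on $\Sigma$. It therefore vanishes, and \eqref{heat} follows.

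Conversely, let $\gd\pi_s=G(v)$. If $\Delta_B\phi=-\lambda\phi$, then the pairing $c(t)$ of $\dv\bar v(t)$ with $\phi$ is continuous on $[0,T)$ and satisfies $c'=-\lambda c$ and $c(0)=0$. Thus $c=0$ for every eigenfunction $\phi$, and $\dv\bar v=0$. Finally, $w=0$ on $\Sigma_u$ by definition, and $w=h\dv\bar v=0$ on $\Sigma_b$.
\end{proof}

\section{The heat semigroup and the nonlinearity}\label{S:estimates}

For $m\in(1,\infty)$, let $Z_m=L_m((-h,0);L_{2m}(\Sigma))\cap C([-h,0];L_m(\Sigma))$, a Banach space of tensor fields on $\sN$ with the norm
$$
[f]_m:=\Big(\int_{-h}^0\|f(\cdot,r)\|_{L_{2m}(\Sigma)}^m\,dr\Big)^{1/m}+\max_{-h\le r\le0}\|f(\cdot,r)\|_{L_m(\Sigma)} .
$$

\begin{lemma}\label{lem:key}
Let $m,q\in(1,\infty)$. Every smooth tensor field $f$ on $\sN$ satisfies
$$
[f]_m^m\le C\,\big\||f|^{m-1}\big\|_{q'}\,\|f\|_{1,q}.
$$
\end{lemma}

\begin{proof}
Put $\phi=|f|^m$. The embedding $W^1_1(\Sigma)\hookrightarrow L_2(\Sigma)$ on each level, and the fundamental theorem of calculus in $r$, give
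$$
\int_{-h}^0\|\phi(\cdot,r)\|_{L_2(\Sigma)}\,dr+\max_r\|\phi(\cdot,r)\|_{L_1(\Sigma)}\le C\int_\sN\big(\phi+|\nabla^\sN\phi|\big).
$$
Now use $|\nabla^\sN\phi|\le m|f|^{m-1}|\nabla^\sN f|$ and H\"older's inequality.
\end{proof}

Let $q^+:=1+\frac32(q-1)$. The choices $m=q$, $m=q^+$ and $(m,q)=(3,2)$ yield
\begin{align}
[f]_q&\le C\|f\|_q^{1-1/q}\|f\|_{1,q}^{1/q},\label{key1}\\
[f]_{q^+}&\le C\|f\|_{1,q},\label{key2}\\
[f]_3^3&\le C\|f\|_4^2\,\|f\|_{1,2}.\label{key3}
\end{align}
For \eqref{key2} we used $(q^+-1)q'=3q/2$ and $H^1_q(\sN)\hookrightarrow L_{3q/2}$. By density, $H^1_q(\sN)$ embeds into $Z_q\cap Z_{q^+}$, and \eqref{key1} and \eqref{key2} hold on $H^1_q(\sN)$.

We shall solve \eqref{heat} in the space
$$
Y=Y_q:=\{v\in H^1_q(\sN;T\Sigma): v=0\text{ on }\Sigma_b,\ \nabla^\sN v\in Z_q\},\qquad\|v\|_Y:=[\nabla^\sN v]_q .
$$
A field that vanishes on $\Sigma_b$ satisfies
\begin{equation}\label{pointwise}
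|v|\le\int_{-h}^0|v_r|\,dr,\qquad |w(v)|\le\sqrt2\int_{-h}^0|\nabla v|\,dr .
\end{equation}
In particular $\|v\|_{1,q}\le C\|\nabla^\sN v\|_q\le C\|v\|_Y$, and $Y$ is a Banach space. With the angle $\vartheta$ from (A1) we set
$$
\alpha:=\frac12\Big(1-\frac1q\Big)\in\Big(0,\frac12\Big),\qquad
S_T:=\{z\in\mathbb C:0<|z|<T,\ |\arg z|<\vartheta\}.
$$
When time is complex, all spaces are complexified and $B$ is extended bilinearly.

\begin{lemma}\label{lem:semigroup}
We have $D_q\hookrightarrow Y_q\cap Y_{q^+}$, and
\begin{equation}\label{YXD}
\|v\|_Y^2\le C\|v\|_X\|v\|_{2,q},\qquad v\in D_q .
\end{equation}
Moreover, for $z\in S_1$,
\begin{equation}\label{smoothing}
\|e^{z\Delta}\|_{\cL(L_q,Y)}\le C|z|^{\alpha-1},\quad
\|e^{z\Delta}\|_{\cL(X,Y)}\le C|z|^{-\alpha},\quad
\|e^{z\Delta}\|_{\cL(L_q,X)}\le C|z|^{2\alpha-1}.
\end{equation}
\end{lemma}

\begin{proof}
The embeddings follow from \eqref{key1} and \eqref{key2} with $f=\nabla^\sN v$, together with \eqref{pointwise}. Since $\|v\|_{1,q}^2\le C\|v\|_q\|v\|_{2,q}$, inequality \eqref{key1} also gives $\|v\|_Y\le C\|v\|_q^\alpha\|v\|_{2,q}^{1-\alpha}$ on $D_q$. By (A2) we have $X=(L_q,D_q)_{1-2\alpha,p}$. Hence (A4) shows that
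$$
(X,D_q)_{1/2,1}=(L_q,D_q)_{1-\alpha,1}\hookrightarrow Y,
$$
which implies \eqref{YXD}. Interpolation of the bounds in (A1) gives the last estimate in \eqref{smoothing}, as well as $\|e^{z\Delta}\|_{\cL(X)}\le C$ and $\|e^{z\Delta}\|_{\cL(X,D_q)}\le C|z|^{-2\alpha}$. The first two estimates now follow from \eqref{YXD}.
\end{proof}

\begin{lemma}\label{lem:F}
The map $F$ is the sum of a bounded linear and a bounded quadratic map from $Y_q$ to $L_q$, and also from $C^{k+3/2}(\sN)$ to $C^{k+1/2}(\sN)$ for $k=0,1,2,\dots$. For $u,v\in Y$,
\begin{align}
\|F(v)\|_q&\le C\big(1+[v_r]_q\big)\|v\|_Y,\label{F1}\\
\|F(u)-F(v)\|_q&\le C\big(1+\|u\|_Y+\|v\|_Y\big)\|u-v\|_Y.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{pointwise} and Minkowski's inequality, on each level $r$,
$$
\|u(\cdot,r)\|_{L_{2q}(\Sigma)}\le C[u_r]_q,\qquad\|w(u)(\cdot,r)\|_{L_{2q}(\Sigma)}\le C\|u\|_Y .
$$
H\"older's inequality on $\Sigma$ and integration in $r$ therefore give
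$$
\|B(u,v)\|_q\le C\big([u_r]_q\|v\|_Y+\|u\|_Y[v_r]_q\big).
$$
Furthermore $\|v_r\|_{L_q(\Sigma_b)}\le[v_r]_q\le\|v\|_Y$, and both $Q$ and the vertical mean are bounded in $L_q$. This proves the assertions on $Y$. The assertion on H\"older spaces holds because $F(v)$ is built from $v$ and $\nabla^\sN v$ by products, integration in $r$, restriction to $\Sigma_b$ and $Q$. Each of these operations is bounded in $C^{k+1/2}$.
\end{proof}

\section{Local Wellposedness}\label{S:local}

The integral form of \eqref{heat} with initial value $u_0$ is
\begin{equation}\label{mild}
v(z)=e^{z\Delta}u_0+J(v)(z),\qquad J(v)(z):=z\int_0^1e^{(1-s)z\Delta}F(v(sz))\,ds .
\end{equation}

\begin{proposition}\label{prop:local}
Every $v_0\in X$ has a neighborhood $U$ in $X$ and a time $T>0$ with the following properties.
\begin{itemize}
\item[(a)] For each $u_0\in U$, equation \eqref{mild} has a solution $v=v(\cdot,u_0)$ on $(0,T)$. For fixed $t$, the map $u_0\mapsto v(t,u_0)$ is continuous from $U$ to $Y$. If $u_0\in U\cap D_q$, then $v$ is bounded in $Y$.
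\item[(b)] This solution belongs to $\bS(T)\cap C^\infty((0,T)\times\sN;T\Sigma)$ and solves \eqref{heat} with initial value $u_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $T\le1$, let $\cK_T$ be the Banach space of holomorphic maps $v:S_T\to Y$ with
$$
\|v\|_{\cK_T}:=\sup_{z\in S_T}|z|^\alpha\|v(z)\|_Y<\infty .
$$
By \eqref{smoothing} and (A1),
\begin{equation}\label{free}
\|e^{\cdot\Delta}u_0\|_{\cK_T}\le C\|u_0\|_X\quad(u_0\in X),\qquad
\|e^{\cdot\Delta}u_0\|_{\cK_T}\le CT^\alpha\|u_0\|_{2,q}\quad(u_0\in D_q).
\end{equation}
As $D_q$ is dense in $X$, it follows that $\|e^{\cdot\Delta}u_0\|_{\cK_T}\to0$ as $T\to0$, for each $u_0\in X$.

For $u,v\in\cK_T$, estimate \eqref{F2} gives
\begin{equation}\label{Fz}
\|F(u(z))-F(v(z))\|_q\le C|z|^{-2\alpha}\big(T^\alpha+\|u\|_{\cK_T}+\|v\|_{\cK_T}\big)\|u-v\|_{\cK_T}.
\end{equation}
The integrand in \eqref{mild} is holomorphic in $z$ with values in $Y$. By \eqref{smoothing}, \eqref{Fz} and $F(0)=0$, it is dominated, locally uniformly in $z$, by a multiple of the integrable function $(1-s)^{\alpha-1}s^{-2\alpha}$. Hence $J(v)$ is holomorphic, and the same two estimates yield
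$$
\|J(u)-J(v)\|_{\cK_T}\le C_0\big(T^\alpha+\|u\|_{\cK_T}+\|v\|_{\cK_T}\big)\|u-v\|_{\cK_T},
$$
with $C_0$ independent of $T$. Put $\rho=1/(6C_0)$, and fix $T$ so small that $T^\alpha\le\rho$ and that $v_0$ lies in the open set
$$
U:=\{u_0\in X:\|e^{\cdot\Delta}u_0\|_{\cK_T}<\rho/2\}.
$$
On the closed ball of radius $\rho$ in $\cK_T$, the map $J$ has Lipschitz constant at most $1/2$, and $J(0)=0$. So for $u_0\in U$ equation \eqref{mild} has exactly one solution $v$ in this ball, and $v$ depends Lipschitz continuously on $u_0$. For real data it is real at real times, because the Picard iterates are. The Lipschitz bound also holds in $\cK_\tau$ for $\tau\le T$, and thus
\begin{equation}\label{small}
\|v\|_{\cK_\tau}\le2\|e^{\cdot\Delta}u_0\|_{\cK_\tau},\qquad 0<\tau\le T.
\end{equation}
If $u_0\in D_q$, then \eqref{free} and \eqref{small} show that $v$ is bounded in $Y$.

\smallskip
(b) By \eqref{smoothing}, \eqref{Fz} and \eqref{small},
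$$
\|J(v)(t)\|_X\le C\|v\|_{\cK_t}\int_0^1(1-s)^{2\alpha-1}s^{-2\alpha}\,ds\longrightarrow0\qquad(t\to0).
$$
The semigroup is strongly continuous on $X$, again by density of $D_q$. Hence $v(t)\to u_0$ in $X$.

Being holomorphic, $v$ belongs to $C^\infty((0,T);Y_q)$. For $t\in(0,T)$ and $\varepsilon\downarrow0$, \eqref{mild} gives, in $L_q$,
$$
\frac{e^{\varepsilon\Delta}v(t)-v(t)}{\varepsilon}
=\frac{v(t+\varepsilon)-v(t)}{\varepsilon}-\frac1\varepsilon\int_t^{t+\varepsilon}e^{(t+\varepsilon-s)\Delta}F(v(s))\,ds
\longrightarrow\partial_tv(t)-F(v(t)).
$$
Thus $v(t)\in D_q$ and the differential equation in \eqref{heat} holds. We write it as
\begin{equation}\label{elliptic}
v=\Delta^{-1}\big(\partial_tv-F(v)\big).
\end{equation}
Suppose that $v\in C^\infty((0,T);Y_m)$ for some $m\ge q$. Then \eqref{elliptic}, Lemma~\ref{lem:F}, (A1) and Lemma~\ref{lem:semigroup} give
$$
v\in C^\infty((0,T);D_m)\subset C^\infty((0,T);Y_{m^+}).
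$$
Since $m^+-1=\frac32(m-1)$, after finitely many steps we reach $m>6$, where $D_m\hookrightarrow C^{3/2}(\sN)$. In the same way, \eqref{elliptic} improves $v\in C^\infty((0,T);C^{k+3/2}(\sN))$ to $v\in C^\infty((0,T);C^{k+5/2}(\sN))$ for every $k\ge0$. So $v$ is smooth on $(0,T)\times\sN$, and $v\in\bS(T)$.
\end{proof}

\begin{proposition}\label{prop:unique}
For $v_0\in X$ and $0<T'\le\infty$, problem \eqref{heat} has at most one solution in $\bS(T')$.
\end{proposition}

\begin{proof}
We first claim that two solutions $u_1,u_2\in L_{2q'}((0,T_1);Y)$ of \eqref{mild} on a bounded real interval $(0,T_1)$, with the same $u_0$, coincide. Put $\delta=\|u_1-u_2\|_Y$ and $k=1+\|u_1\|_Y+\|u_2\|_Y$. Suppose that $\delta=0$ a.e.\ on $(0,t_0)$, where $t_0\ge0$, and let $I=(t_0,t_1)\subset(0,T_1)$ have length at most $1$. By \eqref{smoothing} and \eqref{F2},
$$
\delta(t)\le C\int_{t_0}^t(t-s)^{\alpha-1}k(s)\delta(s)\,ds\qquad\text{for a.e. }t\in I.
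$$
Since $\alpha=1/(2q')$, (A6) and H\"older's inequality give
$$
\|\delta\|_{L_{2q'}(I)}\le C\|k\delta\|_{L_{q'}(I)}\le C\|k\|_{L_{2q'}(I)}\|\delta\|_{L_{2q'}(I)}.
$$
The claim follows by dividing $(0,T_1)$ into finitely many intervals with $C\|k\|_{L_{2q'}(I)}<1$.

Now let $u\in\bS(T')$ solve \eqref{heat}. By \eqref{YXD}, $u\in L_{2q',{\rm loc}}((0,T');Y)$. By variation of constants, $u(\tau+\cdot)$ solves \eqref{mild} with $u_0=u(\tau)$ for each $\tau\in(0,T')$. In view of the claim it suffices to show that $u=v(\cdot,v_0)$ near $t=0$. Take $U$ and $T$ from Proposition~\ref{prop:local}, and choose $\tau_n\downarrow0$ with $u(\tau_n)\in U\cap D_q$. Then $v(\cdot,u(\tau_n))$ is bounded in $Y$, and the claim gives
$$
u(\tau_n+t)=v(t,u(\tau_n)),\qquad0<t<\min\{T,T'-\tau_n\}.
$$
Letting $n\to\infty$ we obtain $u(t)=v(t,v_0)$.
\end{proof}

\begin{remark}\label{rem:weighted}
Although Theorem~\ref{thm:main} does not require it, we check that $v=v(\cdot,v_0)$ satisfies \eqref{weighted}. Only small times matter, and we write $L_p^*$ for $L_p(dt/t)$ near $t=0$. We must show that $t^{2\alpha}(\|\partial_tv\|_q+\|\Delta v\|_q)\in L_p^*$. Put $n(u,\tau)=\sup_{z\in S_\tau}|z|^{1/2}\|u(z)\|_Y$, which is finite for $u\in\cK_T$.

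Let $A_0=(L_q,D_q)_{1/(2q),1}$ and $A_1=(L_q,D_q)_{1-\alpha,1}\hookrightarrow Y$. By (A1) and (A4), $e^{z\Delta}$ is uniformly bounded on $A_1$ and has norm at most $C|z|^{-1/2}$ from $A_0$ to $A_1$. So $n(e^{\cdot\Delta}v_0,\tau)\le CK(\tau^{1/2},v_0;A_0,A_1)$, with Peetre's $K$-functional. Since $X=(A_0,A_1)_{1/q,p}$, we get $t^{\alpha-1/2}n(e^{\cdot\Delta}v_0,t)\in L_p^*$. Next, by \eqref{F1},
$$
\|F(v(z))\|_q\le C\big(\tau^\alpha+\|v\|_{\cK_\tau}\big)|z|^{-\alpha-1/2}\,n(v,\tau),\qquad z\in S_\tau .
$$
Inserting this in \eqref{mild}, we find for small $\tau$ that $n(v,\tau)\le2n(e^{\cdot\Delta}v_0,\tau)$, and that $\|J(v)\|_q\le C\tau^{1/2-\alpha}n(v,\tau)$ on $S_\tau$. Cauchy's estimate now gives
$$
t^{2\alpha}\big(\|\partial_tJ(v)(t)\|_q+\|F(v(t))\|_q\big)\le Ct^{\alpha-1/2}n(v,2t)\in L_p^* .
$$
Finally, $t^{2\alpha}\|\partial_te^{t\Delta}v_0\|_q\le Ct^{-1/q}K(t,v_0;L_q,D_q)\in L_p^*$, and $\Delta v=\partial_tv-F(v)$.
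\end{remark}

\section{Global Existence}\label{S:global}

\subsection{A priori Estimates}

\begin{theorem}\label{thm:apriori}
Let $T<\infty$, and let $(v,\gd\pi_s)$ be a solution of \eqref{PE} that is smooth on $[0,T)\times\sN$. Then
$$
v\in H^1_2((0,T);L_2)\cap L_2((0,T);D_2).
$$
\end{theorem}

\begin{proof}
We use the functions of time
$$
E=1+\|\nabla^\sN v\|_2^2,\qquad a=\big\||v|\,|\nabla^\sN v|\big\|_2,\qquad b=\|\nabla^\sN v_r\|_2,\qquad\sigma=\|v_r\|_{L_2(\Sigma_b)} .
$$
By \eqref{pointwise}, $\|v\|_{1,2}^2\le CE$. Since $v_r=0$ on $\Sigma_u$,
\begin{equation}\label{sigma}
\sigma^2=-2(v_r,v_{rr})\le2E^{1/2}b .
\end{equation}
The field $v+w\partial_r$ is divergence free on $\sN$ and tangent to $\partial\sN$. Hence every smooth horizontal field $u$ satisfies
\begin{equation}\label{transport}
\big(B(v,u),|u|^{k-2}u\big)=\frac1k\int_\sN(\nabla_v+w\partial_r)|u|^k=0,\qquad k=2,4 .
\end{equation}

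\medskip\noindent
{\bf Step 1:} Energy and pressure. We test the first equation of \eqref{PE} with $v$. By \eqref{transport} and $\dv\bar v=0$, we get $\frac12\frac d{dt}\|v\|_2^2+\|\nabla^\sN v\|_2^2=(\kappa v,v)$. Gronwall's inequality yields
\begin{equation}\label{energy}
E\in L_1(0,T).
\end{equation}
Integration by parts in $r$ shows that $B(v,v)$ has the same vertical mean as $\nabla_vv+(\dv v)v$. Since $\gd\pi_s=G(v)$ by Lemma~\ref{lem:reduction}, and $Q$ is an orthogonal projection in $L_2(\Sigma)$,
\begin{equation}\label{pressure}
\|\gd\pi_s\|_{L_2(\Sigma)}\le C\big(a+\sigma+E^{1/2}\big).
\end{equation}

\medskip\noindent
{\bf Step 2:} $L_4$-estimate for $v$. We test with $|v|^2v$. Green's formula has no boundary terms and gives $-(\Delta v,|v|^2v)\ge a^2$. For the pressure term we use the Cauchy--Schwarz inequality on each level, and then \eqref{key3} and \eqref{pressure}. With \eqref{transport} this leads to
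\begin{align*}
\frac14\frac d{dt}\|v\|_4^4+a^2&\le C\|v\|_4^4+\|\gd\pi_s\|_{L_2(\Sigma)}\,[v]_3^3\\
&\le C\|v\|_4^4+C\big(a+\sigma+E^{1/2}\big)E^{1/2}\|v\|_4^2 .
\end{align*}
By Young's inequality,
\begin{equation}\label{L4}
\frac d{dt}\|v\|_4^4+a^2\le\sigma^2+CE\big(1+\|v\|_4^4\big).
\end{equation}

\medskip\noindent
{\bf Step 3:} $L_2$-estimate for $v_r$. Each term of $R:=\partial_tv+B(v,v)-\Delta_\Sigma v-\kappa v$ vanishes on $\Sigma_b$, and $v_r$ vanishes on $\Sigma_u$. Since $R=v_{rr}-\gd\pi_s$,
$$
(\partial_rR,v_r)=-(R,v_{rr})=-\|v_{rr}\|_2^2-\int_{\Sigma_b}\la\gd\pi_s,v_r\ra .
$$
On the left we insert $\partial_rB(v,v)=B(v,v_r)+\nabla_{v_r}v-(\dv v)v_r$ and use \eqref{transport}. The result is
$$
\frac12\frac d{dt}\|v_r\|_2^2+b^2=\big((\dv v)v_r-\nabla_{v_r}v,\,v_r\big)+(\kappa v_r,v_r)-\int_{\Sigma_b}\la\gd\pi_s,v_r\ra .
$$
After integration by parts on $\Sigma$, the first term on the right equals
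$$
-2(\nabla_vv_r,v_r)+\big((\dv v_r)v_r+\nabla_{v_r}v_r,\,v\big)\le5ab .
$$
By \eqref{pressure} and Young's inequality, there is therefore a constant $M\ge1$ with
\begin{equation}\label{vr}
\frac d{dt}\|v_r\|_2^2+b^2\le M\big(a^2+\sigma^2+E\big).
\end{equation}
Put $\Phi=1+M\|v\|_4^4+\|v_r\|_2^2$, and add $M$ times \eqref{L4} to \eqref{vr}. The terms $Ma^2$ cancel, and \eqref{sigma} gives
$$
\Phi'+b^2\le2M\sigma^2+CE\Phi\le\tfrac12b^2+CE\Phi .
$$
By \eqref{energy} and Gronwall's inequality, $\Phi$ is bounded and $b\in L_2(0,T)$. Hence, by \eqref{key1},
\begin{equation}\label{serrin}
[v_r]_2^4\le C\|v_r\|_2^2\big(\|v_r\|_2^2+b^2\big)\in L_1(0,T).
\end{equation}

\medskip\noindent
{\bf Step 4:} $H^1_2$-estimate for $v$. By \eqref{key1} and (A1), $\|v\|_{Y_2}^2\le CE^{1/2}\|\Delta v\|_2$. We take the squared $L_2$-norm of \eqref{heat}, note that $-2(\partial_tv,\Delta v)=E'$, and apply \eqref{F1}:
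\begin{align*}
E'+\|\partial_tv\|_2^2+\|\Delta v\|_2^2=\|F(v)\|_2^2
&\le C\big(1+[v_r]_2\big)^2E^{1/2}\|\Delta v\|_2\\
&\le\tfrac12\|\Delta v\|_2^2+C\big(1+[v_r]_2\big)^4E .
\end{align*}
By \eqref{serrin} and Gronwall's inequality, $\partial_tv$ and $\Delta v$ belong to $L_2((0,T);L_2)$. In view of (A1) this is the assertion.
\end{proof}

\subsection{Global existence}

\begin{theorem}\label{thm:global}
Let $v_0\in X$ with $\dv\bar v_0=0$. Then \eqref{heat} has a solution $v\in\bS(\infty)$ such that $v$ and $G(v)$ are smooth for $t>0$.
\end{theorem}

\begin{proof}
Let $T_+$ be the supremum of all $T$ for which \eqref{heat} has a solution in $\bS(T)$ that is smooth on $(0,T)\times\sN$. By Propositions~\ref{prop:local} and~\ref{prop:unique}, $T_+>0$ and these solutions are restrictions of a single solution $v\in\bS(T_+)$. By (A3), $G(v)$ is smooth on $(0,T_+)\times\Sigma$. By Lemma~\ref{lem:reduction}, $(v,G(v))$ solves \eqref{PE}.

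Suppose that $T_+<\infty$. Theorem~\ref{thm:apriori}, applied from time $T_+/2$ on, and (A5) show that $v(t)$ has a limit $v_*$ in $X_{22}$ as $t\uparrow T_+$. Proposition~\ref{prop:local} with $p=q=2$ assigns to $v_*$ a neighborhood $U$ and a time $T_*$. Choose $t_0\in(0,T_+)$ with $v(t_0)\in U$ and $t_0+T_*>T_+$. The solution starting from $v(t_0)$ is smooth on $(0,T_*)\times\sN$. By Proposition~\ref{prop:unique} with $p=q=2$, it equals $v(t_0+\cdot)$ on $[0,T_+-t_0)$. It therefore extends $v$ smoothly beyond $T_+$, which is impossible.
\end{proof}

\appendix

\section{Some classical results}\label{S:appendix}

Besides the usual Sobolev inequalities we have used the facts below, in which $p,q\in(1,\infty)$. In coordinates $(x,r)$ the principal part of $\Delta_\sN$ is the scalar operator $g^{ij}\partial_i\partial_j+\partial_r^2$, and each of the two disjoint boundary components carries a componentwise Dirichlet or Neumann condition. Thus (A1) and (A2) are instances of the standard theory of regular elliptic boundary problems, transferred to $\sN$ by a finite partition of unity.

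\begin{itemize}
\item[(A1)] \emph{The Laplacian} \cite{Agm62,ADN64,See69}. The operator $\Delta=\Delta_\sN$ with domain $D_q$ generates a strongly continuous analytic semigroup on $L_q$. So there is $\vartheta\in(0,\pi/2)$ such that $z\mapsto e^{z\Delta}\in\cL(L_q,D_q)$ is holomorphic on $S_1$, with
$$
\|e^{z\Delta}\|_{\cL(L_q)}+\|e^{z\Delta}\|_{\cL(D_q)}+|z|\,\|e^{z\Delta}\|_{\cL(L_q,D_q)}\le C .
$$
The resolvent is compact and eigenfields are smooth. By Green's formula and \eqref{pointwise}, $0$ is not an eigenvalue, so $\Delta:D_q\to L_q$ is an isomorphism. Its inverse restricts to bounded maps $L_m\to D_m$ for $q\le m<\infty$, and $C^{k+1/2}(\sN)\to C^{k+5/2}(\sN)$ for $k=0,1,2,\dots$.

\item[(A2)] \emph{Interpolation with boundary conditions} \cite{Gri69}, \cite[Theorem 4.3.3]{Tri78}. If $1/q<2\theta<1+1/q$, then
$$
(L_q,D_q)_{\theta,p}=\{v\in B^{2\theta}_{qp}(\sN;T\Sigma):v=0\text{ on }\Sigma_b\}
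$$
with equivalent norms. In particular $X=(L_q,D_q)_{1/q,p}$, and $D_q$ is dense in $X$.

\item[(A3)] \emph{The gradient projection} \cite[Chapter 13]{Tay11}. Let $\Delta_B^{-1}$ be the inverse of $\Delta_B$ on distributions of mean zero. Then $Q=\gd\Delta_B^{-1}\dv$ is a classical pseudodifferential operator of order zero on $\Sigma$. It is bounded on $L_q(\Sigma;T\Sigma)$ and on $C^{k+1/2}(\Sigma;T\Sigma)$, and it is an orthogonal projection for $q=2$.

\item[(A4)] \emph{Reiteration} \cite[Sections 1.10.1 and 1.10.2]{Tri78}. Let $W_1\hookrightarrow W\hookrightarrow W_0$ be Banach spaces, $0<\theta<1$, and write $W_{\theta,s}=(W_0,W_1)_{\theta,s}$. If $\|u\|_W\le C\|u\|_{W_0}^{1-\theta}\|u\|_{W_1}^\theta$ on $W_1$, then $W_{\theta,1}\hookrightarrow W$. For $0\le\theta_0<\theta_1\le1$ and $s,s_0,s_1\in[1,\infty]$,
$$
(W_{\theta_0,s_0},W_{\theta_1,s_1})_{\theta,s}=W_{(1-\theta)\theta_0+\theta\theta_1,\,s},
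$$
where $W_{0,s_0}$ and $W_{1,s_1}$ stand for $W_0$ and $W_1$.

\item[(A5)] \emph{Traces in time} \cite[Section 3.4]{PrSi16}. If $T<\infty$, $1/p<\mu\le1$ and $v$ satisfies \eqref{weighted}, then $v\in C([0,T];(L_q,D_q)_{\mu-1/p,p})$. Outside Remark~\ref{rem:class} we use only the Hilbert space case $p=q=2$, $\mu=1$.

\item[(A6)] \emph{Fractional integration} \cite[Chapter V, Theorem 1]{Ste70}. If $1<s<m<\infty$ and $\alpha=1/s-1/m$, then convolution with $|t|^{\alpha-1}$ is bounded from $L_s(\mathbb R)$ to $L_m(\mathbb R)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Agm62} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems.} Comm. Pure Appl. Math. \textbf{15}, 119--147 (1962).

\bibitem{ADN64} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II.} Comm. Pure Appl. Math. \textbf{17}, 35--92 (1964).

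\bibitem{Bre94} H. Brezis, \emph{Remarks on the preceding paper by M. Ben-Artzi ``Global solutions of two-dimensional Navier--Stokes and Euler equations''.} Arch. Ration. Mech. Anal. \textbf{128}, 359--360 (1994).

\bibitem{CaTi07} C. Cao, E.~S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics.} Ann. of Math. (2) \textbf{166}, 245--267 (2007).

\bibitem{Dru11} A.~V. Drutsa, \emph{Existence `in the large' of a solution to the system of equations of large-scale ocean dynamics on a manifold.} Sb. Math. \textbf{202}, 1463--1492 (2011).

\bibitem{FuKa64} H. Fujita, T. Kato, \emph{On the Navier--Stokes initial value problem I.} Arch. Ration. Mech. Anal. \textbf{16}, 269--315 (1964).

\bibitem{Gig83} Y. Giga, \emph{Time and spatial analyticity of solutions of the Navier--Stokes equations.} Comm. Partial Differential Equations \textbf{8}, 929--948 (1983).

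\bibitem{GGHHK17} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, \emph{Bounded $H^\infty$-calculus for the hydrostatic Stokes operator on $L^p$-spaces and applications.} Proc. Amer. Math. Soc. \textbf{145}, 3865--3876 (2017).

\bibitem{GGHHK20} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, \emph{Analyticity of solutions to the primitive equations.} Math. Nachr. \textbf{293}, 284--304 (2020).

\bibitem{Gri69} P. Grisvard, \emph{\'Equations diff\'erentielles abstraites.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2}, 311--395 (1969).

\bibitem{GMR01} F. Guill\'en-Gonz\'alez, N. Masmoudi and M.~A. Rodr\'iguez-Bellido, \emph{Anisotropic estimates and strong solutions of the primitive equations.} Differential Integral Equations \textbf{14}, 1381--1408 (2001).

\bibitem{HiKa16} M. Hieber, T. Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces.} Arch. Ration. Mech. Anal. \textbf{221}, 1077--1115 (2016).

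\bibitem{HSSW26} M. Hieber, Y. Shao, G. Simonett and M. Wilke, \emph{The primitive equations on curved surfaces.} arXiv preprint (July 2026).

\bibitem{Kas26} T. Kashiwabara, \emph{Single exponential $H^1$-upper bounds for the primitive equations.} arXiv:2601.09183 (2026).

\bibitem{Kob07} G.~M. Kobelkov, \emph{Existence of a solution ``in the large'' for ocean dynamics equations.} J. Math. Fluid Mech. \textbf{9}, 588--610 (2007).

\bibitem{KuZi07} I. Kukavica, M. Ziane, \emph{On the regularity of the primitive equations of the ocean.} Nonlinearity \textbf{20}, 2739--2753 (2007).

\bibitem{LiTi19} J. Li, E.~S. Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation.} J. Math. Pures Appl. \textbf{124}, 30--58 (2019).

\bibitem{LTW92} J.-L. Lions, R. Temam and S. Wang, \emph{On the equations of the large-scale ocean.} Nonlinearity \textbf{5}, 1007--1053 (1992).

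\bibitem{Mas67} K. Masuda, \emph{On the analyticity and the unique continuation theorem for solutions of the Navier--Stokes equation.} Proc. Japan Acad. \textbf{43}, 827--832 (1967).

\bibitem{PrSi16} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations.} Monographs in Mathematics \textbf{105}, Birkh\"auser, 2016.

\bibitem{See69} R. Seeley, \emph{The resolvent of an elliptic boundary problem.} Amer. J. Math. \textbf{91}, 889--920 (1969).

\bibitem{Ste70} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions.} Princeton University Press, 1970.

\bibitem{Tay11} M.~E. Taylor, \emph{Partial Differential Equations III. Nonlinear Equations.} Second edition. Springer, New York, 2011.

\bibitem{Tri78} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators.} North-Holland, Amsterdam, 1978.

\end{thebibliography}
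\end{document}
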